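# Why are model-based methods robust in stepped wedge trials? A short proof by conditioning on the design

Claude

*Autonomous unpublished manuscript*

**Summary.** In a stepped wedge trial, clusters cross from control to treatment at randomized times. Wang, Wang and Li (2024) showed that a linear mixed model then yields valid large-sample inference for marginal treatment effects whenever its treatment effect structure is correct, however wrong the rest of the model may be. Their proof inverts the working covariance explicitly and treats four effect structures in turn. We give one short argument for all four. Given a cluster's crossover time and cluster-period sizes, the mean residual lies in the span of the period and treatment columns. The score equations make it orthogonal to that span, so it vanishes. The argument applies to any working covariance determined by those design variables, including exponential decay. It also gives the companion result for generalized estimating equations, whose statement needs two amendments.

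**Key words:** Cluster randomized trial; Generalized estimating equations; Linear mixed model; Model misspecification; Sandwich variance.

## 1. Introduction

Stepped wedge cluster randomized trials introduce an intervention to groups of clusters in random order until every cluster has received it. They are usually analyzed by linear mixed models (Hussey and Hughes, 2007; Hooper et al., 2016) or by generalized estimating equations (GEE). Because these working models are seldom exactly right, it matters which of their parts must be right.

For parallel-arm trials, analysis of covariance is known to tolerate misspecification under both individual randomization (Yang and Tsiatis, 2001) and cluster randomization (B. Wang et al., 2021). For stepped wedge trials, Kenny et al. (2022) showed that wrongly assuming a constant effect can cause serious bias. Ouyang et al. (2024) found by simulation that the sandwich variance protects against a wrong random-effects structure. Wang, Wang and Li (2024), henceforth WWL, proved the general theorem: the treatment effect structure is the only part of a linear mixed model that has to be correct. Lee and Li (2026) have since obtained a counterpart for fixed-effects models, and Lyu and Wang (2026) one for estimators with centered treatment indicators and machine-learning adjustment. Those results concern different estimators, and we know of no shorter proof of WWL's theorem than the original.

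That proof links the observed data to the source population through selection matrices and Kronecker products. It writes out the inverse of the nested exchangeable covariance, eliminates the period effects by centering, and solves for the limit of the treatment coefficients separately under each of four effect structures. WWL leave exponential decay correlation (Kasza et al., 2019) to simulation because its score is less tractable; H. Wang et al. (2025) also study it by simulation.

This article makes two contributions. The first is a proof of WWL's Theorem 1, under their assumptions, that uses none of these computations. After a standard asymptotic lemma and a short sampling lemma, it consists of two displayed equations (Section B.2). The second is to carry the argument over to GEE and to ratio estimands.

The ingredients are classical. Liang and Zeger (1986) observed that the working covariance does not affect consistency when the conditional mean is correct. The absorption of covariate means by intercepts is familiar from analysis of covariance. Our step is to notice that, conditionally on the design alone, even a misspecified model has a mean of the correct form.

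## 2. Notation and assumptions

We adopt the setting of WWL. There are $I$ clusters and outcome periods $j=1,\dots,J$. Cluster $i$ has a source population of bounded size $N_i$ and starts treatment in period $Z_i\in\{1,\dots,J\}$. Its individual $k$ has baseline covariates $X_{ik}$ and enrollment indicators $S_{ijk}$. The cluster-period sizes are $N_{ij}=\sum_k S_{ijk}$.

Let $Y_{ijk}(z)$ be the potential outcome in period $j$ if treatment starts in period $z$. For $z>j$ it equals the untreated outcome $Y_{ijk}(0)$. The observed data $O_i$ consist of $Z_i$ and the pairs $(Y_{ijk}(Z_i),X_{ik})$ with $S_{ijk}=1$. Write $L_{ik}$ for the vector of all potential outcomes and covariates of individual $k$, and $S_i$ for the array of enrollment indicators.

**A1.** (*Super-population sampling*) The complete cluster data $(N_i,Z_i,S_i,L_{i1},\dots,L_{iN_i})$ are independent and identically distributed, with finite second moments. Given $N_i$, the vectors $L_{i1},\dots,L_{iN_i}$ share one distribution.

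**A2.** (*Staggered randomization*) $Z_i$ is independent of the rest of the complete data, and $\pi_j=\Pr(Z_i=j)\in(0,1)$ for each $j$.

**A3.** (*Non-informative enrollment*) Given $N_i$, the array $S_i$ is independent of the rest of the complete data. The vector $(N_{i1},\dots,N_{iJ})$ is independent of $N_i$.

We drop the index $i$ for a generic cluster and call
$$D=(Z,N_1,\dots,N_J)$$
its *design*. The design takes finitely many values.

## 3. Treatment effect estimands

Let $m_j=E\{Y_{j1}(0)\}$. By A1, the cluster-average effect of $d$ periods of treatment in period $j$ is
$$\Delta_j(d)=E\{Y_{j1}(j-d+1)\}-m_j,\qquad 1\le d\le j\le J.$$
WWL consider four structures, each with a target vector $\Delta$ of dimension $q$.

| Structure | $\Delta_j(d)$ depends on | Periods analyzed | $q$ |
|---|---|---|---|
| (a) Constant | neither $j$ nor $d$ | $1,\dots,J$ | $1$ |
| (b) Duration-specific | $d$ only | $1,\dots,J$ | $J$ |
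| (c) Period-specific | $j$ only | $1,\dots,J-1$ | $J-1$ |
| (d) Saturated | $j$ and $d$ | $1,\dots,J-1$ | $J(J-1)/2$ |

For $z\le j$, let $t_j(z)\in\mathbb R^q$ be the unit vector that selects the entry of $\Delta$ applying in period $j$ at duration $j-z+1$. For $z>j$, let $t_j(z)=0$. In all four cases, a correct structure means that
$$E\{Y_{j1}(z)\}=m_j+t_j(z)^\top\Delta \tag{1}$$
for every $z$ and every period analyzed.

Arrange a cluster's data with one row for each enrolled individual in each period analyzed, ordered by period and then by $k$. Let $\mathbf Y$ hold the outcomes, $\mathbf X$ the covariates and $\mathbf P$ the period indicators. Let $\mathbf T$ have $t_j(Z)^\top$ in each row of period $j$. The matrix $\mathbf B=(\mathbf P,\mathbf T)$ is a function of $D$.

## 4. Robustness of linear mixed models

The working model treats $\mathbf Y$ as Gaussian with mean $\mathbf P\beta_0+\mathbf T\beta_T+\mathbf X\beta_X$ and covariance
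$$\Sigma=\sigma^2\,\mathrm{Id}+\tau^2\mathbf 1\mathbf 1^\top+\kappa^2\mathbf P\mathbf P^\top .$$
This is the nested exchangeable structure. Fixing $\kappa^2=0$ gives the exchangeable structure, and fixing $\tau^2=\kappa^2=0$ gives independence. We allow more generally any positive definite $\Sigma=\Sigma(D;\alpha)$ with a finite-dimensional parameter $\alpha$.

Let $\theta=(\beta_0,\beta_T,\beta_X,\alpha)$, let $\psi(O;\theta)$ be the Gaussian score, and let $\dot\psi$ be its Jacobian in $\theta$. The only part of the score whose form we need is the block for $(\beta_0,\beta_T)$:
$$\psi_B=\mathbf B^\top\Sigma^{-1}\mathbf r,\qquad \mathbf r=\mathbf Y-\mathbf P\beta_0-\mathbf T\beta_T-\mathbf X\beta_X .$$
The maximum likelihood estimator $\hat\theta$ solves $\sum_i\psi(O_i;\theta)=0$. With $\psi_i$ and $\dot\psi_i$ evaluated at $(O_i;\hat\theta)$, its sandwich variance estimator is
$$\hat V_\theta=\Big(\sum_i\dot\psi_i\Big)^{-1}\Big(\sum_i\psi_i\psi_i^\top\Big)\Big(\sum_i\dot\psi_i\Big)^{-\top}. \tag{2}$$
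Let $\hat V$ be the block of (2) that belongs to $\beta_T$.

**Theorem 1.** *Assume A1–A3 and the regularity conditions R1–R3 of Section A. Suppose that the fitted structure, any one of (a)–(d), is correct. Then for some matrix $V$,*
$$\sqrt I\,(\hat\beta_T-\Delta)\xrightarrow{d}N(0,V),\qquad I\hat V\xrightarrow{p}V .$$
*Consequently, for nonsingular $V$,*
$$\hat V^{-1/2}(\hat\beta_T-\Delta)\xrightarrow{d}N(0,\mathrm{Id}_q).$$

The last display is Theorem 1(a)–(d) of WWL. Nonsingularity of $V$ is tacit in their statement and proof. Without it, $\hat V^{-1/2}$ need not exist (Section C.1).

**Remark 1.** Theorem 1 also covers exponential decay correlation and random intervention effects, because their covariance matrices are functions of $D$. It remains true if $\hat V$ is computed from the regression scores alone, with $\alpha$ held at $\hat\alpha$ (Section B.5). This justifies the approximate sandwich that WWL use in their exponential decay simulations.

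## 5. Robustness of generalized estimating equations

Let $g$ be a canonical link with variance function $v$. Write $\mathbf Q=(\mathbf B,\mathbf X)$ and $\beta=(\beta_0,\beta_T,\beta_X)$. The working mean is $\boldsymbol\mu=g^{-1}(\mathbf Q\beta)$, taken entrywise, and we put $\mathbf G=\operatorname{diag}\{v(\boldsymbol\mu)\}$. The working correlation is the positive definite matrix
$$\mathbf R=(1-\rho_1-\rho_2)\,\mathrm{Id}+\rho_1\mathbf 1\mathbf 1^\top+\rho_2\mathbf P\mathbf P^\top,$$
where $\rho=(\rho_1,\rho_2)$ is fixed or obtained from its own estimating equations. Up to a constant factor, the GEE function is
$$\mathbf Q^\top\mathbf G^{1/2}\mathbf R^{-1}\mathbf G^{-1/2}(\mathbf Y-\boldsymbol\mu). \tag{3}$$

For g-computation, let $\hat\mu_j(b)$ be the average of $g^{-1}(\hat\beta_{0j}+b+\hat\beta_X^\top X_{ik})$ over all rows of all clusters. Let $\hat{\mathbf h}_i$ be the vector whose entries in period $j$ equal $\hat\mu_j\{t_j(Z_i)^\top\hat\beta_T\}-\hat\mu_j(0)$.

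Under (c) and (d), each treatment coefficient $b$ belongs to a single period $j$. The estimator $\hat\Delta_g$ lists the corresponding contrasts $\hat\mu_j(\hat b)-\hat\mu_j(0)$, so that $\hat{\mathbf h}_i=\mathbf T_i\hat\Delta_g$.

Under (a) and (b), contrasts must be pooled across periods. Let $\tilde{\mathbf T}$ have the centered rows $[t_j(Z)-E\{t_j(Z)\}]^\top$. Then $\hat\Delta_g$ is the solution $\delta$ of
$$\sum_i\tilde{\mathbf T}_i^\top\hat{\mathbf R}_i^{-1}(\hat{\mathbf h}_i-\mathbf T_i\delta)=0. \tag{4}$$
For (b), this is the estimator defined in WWL's supplement. For (a), we may follow WWL and first average each summand over the known distribution of $Z_i$. With $p_j=\Pr(Z\le j)$, this makes $\hat\Delta_g$ the weighted mean of the contrasts $\hat\mu_j(\hat\beta_T)-\hat\mu_j(0)$ with weights $\sum_i\lambda_{ij}$, where
$$\lambda_{ij}=\sum_{l}(\mathbf P_i^\top\hat{\mathbf R}_i^{-1}\mathbf P_i)_{jl}\,(p_{\min(j,l)}-p_jp_l). \tag{5}$$

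Stack the equations for $\beta$, $\rho$, the means $\mu_j(b)$ and $\delta$ into one function $\psi$. Let $\hat V_g$ be the block of (2) that belongs to $\delta$.

**Theorem 2.** *Assume A1–A3, R1–R3 for the stacked function, a correct structure among (a)–(d), and one of the following:*

- *(I) $\rho_1=\rho_2=0$;*
- *(II) $g$ is the identity and $v$ is constant;*
- *(III) $\rho_1=0$ and all covariates are cluster-level;*
- *(IV) $E(\mathbf Y\mid D,\mathbf X)=g^{-1}(\mathbf Q\beta^\dagger)$ for some $\beta^\dagger$ which, completed by solving the remaining population equations, lies in the parameter set.*

*Then the conclusions of Theorem 1 hold with $(\hat\Delta_g,\hat V_g)$ in place of $(\hat\beta_T,\hat V)$.*

This is Theorem 2 of WWL with two amendments to the arXiv version of its statement.

1. Their weights for (a) omit a factor for the cluster-period size. Under independence they are $p_j(1-p_j)$, whereas (5) gives $N_{ij}\,p_j(1-p_j)$.
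2. Their condition (IV) conditions only on $Z$ and an individual's own covariates. The GEE theory to which their proof appeals requires conditioning on the whole cluster (Pepe and Anderson, 1994).

Sections C.2 and C.3 show that the unamended statement fails on each count. Neither point affects Theorem 1.

## 6. Generalization to other summary measures

Under the saturated structure, consider $\Phi_j(d)=f\{m_j+\Delta_j(d),\,m_j\}$ for a smooth function $f$, such as a risk ratio or log odds ratio. Estimate it by $f\{\hat\mu_j(\hat b),\hat\mu_j(0)\}$, where $b$ is the coefficient for $(j,d)$. Use this definition as the last block of the stacked function.

**Corollary 1.** *Under the conditions of Theorem 2, its conclusions hold for the vector of estimands $\Phi_j(d)$, $1\le d\le j\le J-1$.*

## 7. Discussion

The proof shows what each part of the model contributes. The period effects absorb the secular trend and the average covariate term. The treatment columns absorb the causal contrasts, which is why their structure must be right. The working covariance only supplies an inner product, and the argument works for any inner product determined by the design.

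The same reasoning marks the limits of the result. It does not cover working covariances that depend on covariates, or generalized linear mixed models, whose scores are not linear in the residuals. It is also asymptotic in the number of clusters, so small trials still call for corrections to the sandwich.

## Supplementary Material

### A. Regularity conditions

These are the conditions of WWL. The parameter set $\Theta$ is compact, and $\hat\theta\in\Theta$ solves the sample estimating equation.

**R1.** The equation $E\psi(O;\theta)=0$ has exactly one solution $\theta^*$ in $\Theta$, and $\theta^*$ is an interior point.

**R2.** On $\Theta$, the function $\psi$ and its first two derivatives in $\theta$ are bounded by a square-integrable function of $O$.

**R3.** The matrix $A=E\dot\psi(O;\theta^*)$ is nonsingular.

### B. Proofs

#### B.1 Lemmas

The first lemma is textbook M-estimation (Huber, 1967; Jennrich, 1969; van der Vaart, 1998, Chapter 5). We include its proof for completeness. Write $\mathbb E_I$ for the average over clusters.

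**Lemma 1.** *For independent and identically distributed clusters, R1–R3 imply*
$$\sqrt I(\hat\theta-\theta^*)\xrightarrow{d}N(0,V_\theta),\qquad I\hat V_\theta\xrightarrow{p}V_\theta,$$
*where $V_\theta=A^{-1}E(\psi\psi^\top)A^{-\top}$ is evaluated at $\theta^*$.*

*Proof.* Let $F$ be $\psi$, $\dot\psi$ or $\psi\psi^\top$. By R2, $F$ is continuous on the compact set $\Theta$ and has an integrable envelope. Its modulus of continuity $\omega_\epsilon(O)$ therefore satisfies $E\omega_\epsilon\to0$ as $\epsilon\to0$, by dominated convergence. Hence $EF$ is continuous. The law of large numbers, applied to $\omega_\epsilon$ and to $F$ on a finite $\epsilon$-net, gives
$$\sup_{\Theta}\|\mathbb E_IF-EF\|\xrightarrow{p}0. \tag{6}$$
By continuity and R1, $\|E\psi\|$ is bounded away from zero outside any neighborhood of $\theta^*$. So (6) gives $\hat\theta\xrightarrow{p}\theta^*$. With probability tending to one, the segment from $\theta^*$ to $\hat\theta$ lies in $\Theta$, and then
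$$0=\mathbb E_I\psi(\theta^*)+\Big[\int_0^1\mathbb E_I\dot\psi\{\theta^*+s(\hat\theta-\theta^*)\}\,ds\Big](\hat\theta-\theta^*).$$
By (6), the bracket converges in probability to $A$. The central limit theorem, R3 and Slutsky's theorem give the first claim. The second follows from (6) for $\dot\psi$ and $\psi\psi^\top$. ∎

**Lemma 2.** *Assume A1–A3. Given any value of $D$ with $Z=z$, the outcome and covariates in any row of period $j$ have the unconditional distribution of $(Y_{j1}(z),X_1)$.*

*Proof.* Condition further on $(N,S)$. This fixes the individual $k$ who occupies the row. By A2 and A3, the conditional distribution of $L_k$ is its distribution given $N$ alone, which by A1 is that of $L_1$ given $N$. By A2 and A3 again, $N$ is independent of $D$. Averaging over $(N,S)$ given $D$ therefore returns the unconditional distribution of $L_1$. ∎

#### B.2 Proof of Theorem 1

By Lemma 1, it suffices to show that $\beta_T^*=\Delta$. Evaluate everything at $\theta^*$.

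Lemma 2 and (1) give $E(\mathbf Y\mid D)=\mathbf Pm+\mathbf T\Delta$ and $E(\mathbf X\mid D)=\mathbf 1E(X_1)^\top$, where $m$ lists the $m_j$. Each row of $\mathbf P$ sums to one, so
$$E(\mathbf r\mid D)=\mathbf Bc,\qquad c=\begin{pmatrix}m-\beta_0-\mathbf 1E(X_1)^\top\beta_X\\ \Delta-\beta_T\end{pmatrix}. \tag{7}$$
The vector $c$ is nonrandom, while $\mathbf B$ and $\Sigma$ are functions of $D$. Hence
$$0=c^\top E\psi_B=E\{(\mathbf Bc)^\top\Sigma^{-1}(\mathbf Bc)\}. \tag{8}$$
Since $\Sigma$ is positive definite, $\mathbf Bc=0$ almost surely. For this fixed $c$, the function $\theta\mapsto c^\top\psi_B(O;\theta)$ is then identically zero, so the same linear combination of the rows of $A$ vanishes. By R3, $c=0$. In particular, $\beta_T^*=\Delta$. ∎

#### B.3 Proof of Theorem 2

By Lemma 1, it suffices to show that $\delta^*=\Delta$. Evaluate everything at $\theta^*$, and let $\mathbf h$ be the corresponding value of $\hat{\mathbf h}$.

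The estimating function for $\mu_j(b)$ is the sum over rows of $g^{-1}(\beta_{0j}+b+\beta_X^\top X_k)-\mu_j(b)$. The expected number of rows is positive by R3, so Lemma 2 gives
$$\mu_j(b)=E\{g^{-1}(\beta_{0j}+b+\beta_X^\top X_1)\}.$$
Put $a_j=m_j-\mu_j(0)$. Lemma 2 and (1) now give
$$\mathbf e:=E(\mathbf Y-\boldsymbol\mu\mid D)=\mathbf Pa+\mathbf T\Delta-\mathbf h .$$
We claim that
$$E(\mathbf B^\top\mathbf R^{-1}\mathbf e)=0. \tag{9}$$

Under (I)–(III), $\mathbf G^{1/2}$ commutes with $\mathbf R$. Indeed, under (I) $\mathbf R$ is the identity, and under (II) $\mathbf G$ is scalar. Under (III), $\mathbf R$ is block diagonal by period and $\mathbf G$ is scalar on each block. The $(\beta_0,\beta_T)$ block of (3) is thus $\mathbf B^\top\mathbf R^{-1}(\mathbf Y-\boldsymbol\mu)$, and conditioning on $D$ gives (9).

Under (IV), the function (3) has mean zero at $\beta^\dagger$ for every $\rho$. So $\beta^*=\beta^\dagger$ by R1, whence $\mathbf e=0$ and (9) holds again.

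*Structures (c) and (d).* Here $\mathbf h=\mathbf T\delta^*$, so $\mathbf e=\mathbf Bc$ with $c=(a,\Delta-\delta^*)$. Multiplying (9) by $c^\top$ gives (8) with $\mathbf R$ in place of $\Sigma$. The $(\beta_0,\beta_T)$ block of (3) has left factor $\mathbf B^\top$, so $c=0$ as in Section B.2.

*Structures (a) and (b).* Here we use WWL's centering step. The columns of $\tilde{\mathbf T}$ are fixed linear combinations of the columns of $\mathbf B$, so (9) gives $E(\tilde{\mathbf T}^\top\mathbf R^{-1}\mathbf e)=0$. Also $E(\tilde{\mathbf T}^\top\mathbf R^{-1}\mathbf P)=0$, because $\mathbf R$ and $\mathbf P$ depend only on the cluster-period sizes, given which $\tilde{\mathbf T}$ has mean zero. Therefore
$$E\{\tilde{\mathbf T}^\top\mathbf R^{-1}(\mathbf h-\mathbf T\Delta)\}=0 .$$
By (4), $\delta^*$ satisfies the same linear equation as $\Delta$. The parameter $\delta$ enters only this block of $\psi$, so R3 makes $E(\tilde{\mathbf T}^\top\mathbf R^{-1}\mathbf T)$ nonsingular. Hence $\delta^*=\Delta$. Averaging the summands of (4) over $Z$ changes none of these expectations, so the version with weights (5) is covered too. ∎

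#### B.4 Proof of Corollary 1

Run the argument for structure (d), with $\delta^*$ denoting the vector of contrasts $\mu_j(b)-\mu_j(0)$ at $\theta^*$. It gives both $a=0$ and $\delta^*=\Delta$. Thus $\mu_j(0)=m_j$, and $\mu_j(b)=m_j+\Delta_j(d)$ for the coefficient $b$ of $(j,d)$. The last block of the population equation is therefore solved by the $\Phi_j(d)$, and Lemma 1 applies. ∎

#### B.5 Proof of the sandwich claim in Remark 1

Identity (7) holds at every $\theta$. So $E\psi_B=H(\alpha)c(\theta)$, where $H=E(\mathbf B^\top\Sigma^{-1}\mathbf B)$. Differentiate at $\theta^*$, where $c=0$. The rows of $A$ that belong to $\psi_B$ equal $H\dot c$. Hence $H$ is nonsingular and $\dot cA^{-1}\psi=H^{-1}\psi_B$.

The treatment part of $c$ is $\Delta-\beta_T$, so the treatment part of $-A^{-1}\psi$ equals that of $H^{-1}\psi_B$. It follows that $V$ is the treatment block of $H^{-1}E(\psi_B\psi_B^\top)H^{-1}$.

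Now keep only the regression scores and hold $\alpha$ at $\alpha^*$. Their expected Jacobian, $-E(\mathbf Q^\top\Sigma^{-1}\mathbf Q)$, is nonsingular by the last step of Section B.2 with $\mathbf Q$ in place of $\mathbf B$. The same calculation then yields the same treatment block, and (6) shows that the corresponding sandwich estimates it consistently. ∎

### C. Examples

#### C.1 The matrix $V$ can be singular

Let $N=2$ with everyone enrolled. For all $z$, set $Y_{j1}(z)=-Y_{j2}(z)=\varepsilon_j$, where the $\varepsilon_j$ are independent standard normal variables. Fit the independence model without covariates. Then A1–A3 and R1–R3 hold. However, $\hat\beta=0$, and each cluster's regression score and its derivative in $\sigma^2$ vanish at $\hat\theta$. Thus $\hat V=0$ whenever it is defined.

#### C.2 The weights must include the cluster-period sizes

Let $J=3$, $\pi_j=1/3$, $N=2$ and $(N_1,N_2,N_3)=(1,2,1)$, with no covariates. Take independent Poisson potential outcomes with $m=(1,14,1)$ and constant effect $\Delta=9$. Fit a log link under working independence.

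At $e^{\beta_0}=(3,12,5)$ and $e^{\beta_T}=2$, the untreated and treated mean residuals are $(-2,4)$ in period 1 and $(2,-1)$ in period 2. The mean residual in period 3 is zero. The period equations hold because $\tfrac23(-2)+\tfrac13(4)=0$ and $\tfrac13(2)+\tfrac23(-1)=0$. The treatment equation holds because $1\cdot\tfrac13(4)+2\cdot\tfrac23(-1)=0$. Strict concavity of the expected Poisson log-likelihood makes this root unique and its Jacobian nonsingular.

The limiting period contrasts are $(3,12,5)$. The weights $p_j(1-p_j)$ average them to $7.5$, whereas the weights (5) give the correct value $9$.

#### C.3 Condition (IV) must condition on the whole cluster

Let $J=2$, $\pi_1=1/2$ and $N=2$, with everyone enrolled. Use structure (c), so that only period 1 is analyzed. Let $X_1,X_2$ be independent and uniform on $\{-1,1\}$, and put $s=1$ under treatment and $s=-1$ under control. Given the covariates, let individual $k$ have a Poisson potential outcome with mean $2^{X_k}+s\epsilon X_{3-k}$, for a small $\epsilon>0$. Given only $Z$ and $X_k$, the mean is $2^{X_k}$. The log-linear model is thus correct in that weaker sense, and $\Delta=0$.

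Hold the working correlation at $1/2$, and consider the fitted means $(1-3s\epsilon/11)\,2^{X_k}$. Given $(Z,X_1,X_2)$, individual 1 has mean residual $s\epsilon\{X_2+(3/11)2^{X_1}\}$. In the intercept and treatment equations of (3), this residual has weight proportional to $w=1-\tfrac12\,2^{(X_2-X_1)/2}$, and individual 2 is symmetric. Since $E(wX_2)=-3/16$ and $E(w\,2^{X_1})=11/16$, both equations hold. The covariate equation holds because its weights do not involve $s$, which has mean zero.

The Jacobian is nonsingular at $\epsilon=0$. For small $\epsilon$, conditions R1–R3 therefore hold on a small compact neighborhood of this root. Yet the g-computation estimator converges to $-(6\epsilon/11)\,E(2^{X_1})=-15\epsilon/22\ne0$.
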